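\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=90pt]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Dx}{d_x}
\newcommand{\Dp}{d_p}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step \##1: #2}}

\title{Uniqueness and non-uniqueness for a constrained Hamilton-Jacobi equation with a measurable multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selection-mutation models lead to a Hamilton-Jacobi equation containing an unknown multiplier $I(t)$, which keeps the minimum of the solution equal to zero. Calvez and Lam proved uniqueness when the Hamiltonian $H$ is convex in the gradient variable $p$ and decreasing in $I$, and when $I$ has bounded variation. We prove uniqueness among all bounded measurable multipliers, by PDE arguments only. The Hamiltonian may depend on time, it has to agree with its convex envelope only near $p=0$, and it has to be monotone only at $p=0$. We also show that monotonicity alone is not enough: a smooth Hamiltonian which is decreasing in $I$ and strictly convex near $p=0$ can have a continuum of solutions, with smooth multipliers and the same smooth initial data. Finally, $L^\infty$ cannot be replaced by $L^r$ for any finite $r$, even for a quadratic Hamiltonian.
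\end{abstract}

\section{Introduction}

We study the uniqueness of the pair $(u,I)$ in the problem
\begin{equation}\label{eq:HJ}
\begin{cases}
\partial_t u+H(I(t),t,x,\Dx u)=0\,, & t\in(0,T)\,,\ x\in\R^d,\\[2pt]
\min_{x\in\R^d}u(t,x)=0\,, & t\in[0,T]\,,\\[2pt]
u(0,x)=g(x)\,, & x\in\R^d .
\end{cases}
\end{equation}
The scalar function $I$ is determined, if at all, by the constraint in the second line. We call it the multiplier.

The general uniqueness theorem for \eqref{eq:HJ} is due to Calvez and Lam \cite{CL}. It rests on the monotonicity of $H$ in $I$, on its convexity in $p$, and on the assumption $I\in BV$. Strict monotonicity cannot be dispensed with \cite{Kim1}, and it is natural to ask whether it is sufficient by itself. We show that the $BV$ assumption can be removed, that convexity is needed only in a weak form at $p=0$, and that uniqueness is false without it.

\subsection{Motivation and previous works}

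The basic example is $H=|p|^2+R(I,x)$ with $\partial_IR<0$. It is obtained from the population model
\[
\eps\,\partial_tn_\eps=\eps^2\Delta n_\eps+R(I_\eps(t),x)\,n_\eps\,,\qquad I_\eps(t)=\int\psi(x)\,n_\eps(t,x)\,dx\,,
\]
by letting $\eps\to0$ in $u_\eps=-\eps\log n_\eps$ \cite{DJMP,PB,BMP}. The zeros of $u(t,\cdot)$ locate the surviving traits, and $I$ measures the pressure on a common resource. The limit is constructed by compactness, so a uniqueness theorem is needed to identify it.

Perthame and Barles \cite{PB} proved uniqueness when $R$ has a separable form, such as $B(x)-D(x)Q(I)$. Mirrahimi and Roquejoffre \cite{MR} treated concave $R$ and convex $g$, and Kim \cite{Kim2} a class of one-dimensional problems. In \cite{Kim1}, Kim extended the separable case to non-convex mutation terms and left the non-separable case open.

The theorem of Calvez and Lam \cite[Theorem 1]{CL} concerns time-independent $\mathcal C^2$ Hamiltonians which are super-linear and satisfy $d^2_{p,p}H>0$ and $\partial_IH<0$ everywhere. It requires two growth conditions on the Lagrangian, called (L3) and (L4), and gives uniqueness among multipliers of bounded variation. The proof uses minimizing curves, and the authors ask for a proof by PDE arguments. Lam, Lou and Perthame \cite[Proposition C.1]{LLP} proved a variant for $BV$ multipliers on an interval, with a quadratic Hamiltonian and a time-dependent rate. Gaudeul and Hivert \cite[Section 1]{GH} conjecture that the theorem of \cite{CL} extends to time-dependent growth rates, and assume this in their numerical analysis.

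\subsection{Assumptions and main results}

We denote by $D^\pm u$ the super- and sub-differentials of $u$ in $(t,x)$, and by $B_K$ the open ball of radius $K$ centered at $0$.

\begin{definition}\label{def}
Let $I$ be measurable. A locally Lipschitz function $u$ is a sub-solution if there is a null set $N\subset(0,T)$ such that
\[
a+H(I(t),t,x,p)\le0\qquad\text{whenever } t\notin N \text{ and }(a,p)\in D^+u(t,x)\,.
\]
Super-solutions are defined with $D^-u$ and the opposite inequality. We call $(u,I)$ a solution pair if $u$ is locally Lipschitz on $[0,T]\times\R^d$, is a sub- and a super-solution, and satisfies the last two lines of \eqref{eq:HJ}.
\end{definition}

For bounded $I$, a locally Lipschitz viscosity solution in the sense of Ishii and Lions--Perthame \cite{Ishii,LP} has this property at every Lebesgue point $t_0$ of $I$. Indeed, $H(I(t),\cdot)$ differs locally from $H(I(t_0),\cdot)$ by at most $C|I(t)-I(t_0)|$, and the primitive of this error has zero derivative at $t_0$.

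Throughout the paper, $H$ has continuous derivatives up to order two with respect to $(I,x,p)$, and both $H$ and $\partial_IH$ are locally Lipschitz in $t$. The following conditions are understood to hold for all $t\in[0,T]$.
\begin{description}
\item[(A1):] For each $J$ there is $\delta>0$ such that, for $|I|,|x|\le J$ and $|p|\le\delta$,
\[
(\forall q\in\R^d)\quad H(I,t,x,q)\ge H(I,t,x,p)+\Dp H(I,t,x,p)\cdot(q-p)\,.
\]
\item[(A2):] \quad $(\forall I,x)\quad \partial_IH(I,t,x,0)<0$.
\item[(A3):] For each $J$ there is $C_J\ge0$ such that, for $|I|\le J$ and $x\in\R^d$,
\[
H-p\cdot\Dp H\le C_J\quad\text{for all }p\,,\qquad H\le C_J\quad\text{for }|p|\le1\,.
\]
\item[(G):] \quad $g$ is locally Lipschitz, $\min g=0$, and $g(x)\to+\infty$ as $|x|\to\infty$.
\end{description}
Condition (A1) says that $H$ agrees with its convex envelope in $p$ near the origin. We write (A1$_0$) for the weaker condition in which the inequality is required at $p=0$ only. Condition (A3) serves only to control solutions as $|x|\to\infty$.

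\begin{theorem}\label{th:main}
Assume {\rm(A1)--(A3)} and {\rm(G)}. Let $(u_1,I_1)$ and $(u_2,I_2)$ be solution pairs of \eqref{eq:HJ} with $I_1,I_2\in L^\infty(0,T)$. Then $I_1=I_2$ almost everywhere, and $u_1=u_2$.
\end{theorem}

This contains the theorem of Calvez and Lam. Their hypotheses clearly imply (A1) and (A2). Their condition (L3) states that the Lagrangian $L$ is bounded below by a super-linear function of $|v|$, uniformly in $x$. It gives (A3), since $p\cdot\Dp H-H=L(I,x,\Dp H)$ and $H=\sup_v\{p\cdot v-L\}$. Their variational solutions are locally Lipschitz viscosity solutions by \cite[Theorem 2]{CL}. Condition (L4) is not needed here.

\begin{remark}
If $H(I_M,t,x,0)\le0$ for some $I_M$ and all $(t,x)$, as is usual in population models, then every multiplier satisfies $I\le I_M$ a.e., by \eqref{eq:fitness} below. Uniqueness then holds among all non-negative measurable multipliers. Note also that the proof uses $H$ only for $I$ in an interval containing the values of $I_1$ and $I_2$.
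\end{remark}

When the multiplier does not act on the gradient term, convexity can be traded for $BV$ regularity.

\begin{theorem}\label{th:add}
Let $H=H_0(t,x,p)+R(I,t,x)$, with $\Dx\partial_IR$ locally Lipschitz. Assume {\rm(A2)}, {\rm(A3)} and {\rm(G)}. Then \eqref{eq:HJ} has at most one solution pair with $I\in BV(0,T)$. If {\rm(A1$_0$)} holds as well, it has at most one with $I\in L^\infty(0,T)$.
\end{theorem}

The next two results show the limits of these theorems.

\begin{theorem}\label{th:cex}
In each of the following cases there are $g$ satisfying {\rm(G)} and a time-independent $H\in\mathcal C^\infty$, super-linear in $p$, strictly convex near $p=0$, satisfying {\rm(A3)} and $\partial_IH<0$ everywhere, with the stated properties.
\begin{itemize}
\item[\rm(i)] $d=2$ and $T>1$. The data $g$ is $\mathcal C^\infty$, and there is a continuum of distinct solution pairs with $I\in\mathcal C^\infty([0,T])$.
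\item[\rm(ii)] $d=1$ and $T$ is small. The Hamiltonian has the form $H_0(p)+R(I,x)$, and there are two distinct solution pairs with $I\in L^\infty(0,T)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:Lr}
Let $d=1$. There are $T>0$, $g$ satisfying {\rm(G)}, and $R\in\mathcal C^\infty$ bounded from above with $\partial_IR<0$, such that \eqref{eq:HJ} with $H=|p|^2+R(I,x)$ has two distinct solution pairs whose multipliers are increasing and belong to $L^r(0,T)$ for all $r<\infty$.
\end{theorem}

These examples extend to higher dimensions: adding $|p'|^2$ to $H$ and $|x'|^2$ to $g$ adds $|x'|^2/(1+4t)$ to $u$. One borderline case is not decided here, namely that of a Hamiltonian which satisfies (A1$_0$) but not (A1), and is not covered by Theorem \ref{th:add}. We do not address existence.

The proof of Theorem \ref{th:main} has two new ingredients. First, the constraint forces $I(t)+Ct$ to be non-decreasing, so that $BV$ regularity is automatic. Second, over short times the constraint can be expressed through a \emph{classical} backward solution with small gradient. For convex $H$ this is the familiar duality between the forward and backward Lax--Oleinik semigroups \cite{Fathi}, and it is close in spirit to \cite{BJ}. The concluding integration by parts is taken from \cite{CL}. The proof of Theorem \ref{th:add} combines it with the change of unknown of \cite{PB}.

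\subsection{Examples}

\begin{corollary}\label{cor}
Let $H=B(I,t,x)\mathcal K(p)+R(I,t,x)$ be of class $\mathcal C^2$, with $B\ge0$, with $B$ and $R$ bounded from above for bounded $I$, and with $\partial_I(\mathcal K(0)B+R)<0$. Assume that $\mathcal K$ is convex or, more generally, that $\mathcal K$ satisfies {\rm(A1)} and $\mathcal K-p\cdot\Dp\mathcal K$ is bounded from above. Then, under {\rm(G)}, there is at most one solution pair with $I\in L^\infty(0,T)$.
\end{corollary}

\begin{proof}
A convex $\mathcal K$ satisfies $\mathcal K-p\cdot\Dp\mathcal K\le\mathcal K(0)$. Since $B$ is non-negative and bounded, (A1) and (A3) pass from $\mathcal K$ to $H$. Condition (A2) is assumed.
\end{proof}

This covers both examples of \cite{CL}. When $\mathcal K$ is the Laplace transform of a mutation kernel, the kernel need not be symmetric, and only the net growth rate has to decrease with $I$. The corollary also proves the conjecture of \cite{GH}, under the smoothness of $R$ assumed there. A non-convex example is $\mathcal K(p)=|p|^2+10\sin^2|p|$. It is convex near $0$ and lies above $|p|^2$, so its tangent planes at small $p$ are global supporting planes.

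\section{Regularity of the multiplier}

We use three facts about the equation with a given multiplier, proved in the Appendix: a comparison principle (Lemma \ref{lem:comp}), an inequality along integral curves (Lemma \ref{lem:transport}), and the coercivity and uniqueness of non-negative solutions (Lemma \ref{lem:global}). In Sections 2--4, we fix $J$ and $K$ such that the solution pairs under consideration satisfy
\begin{equation}\label{eq:K}
|I|\le J\,,\qquad u(t,x)\ge1\quad\text{for }|x|\ge K\,,\ t\in[0,T]\,.
\end{equation}
This is possible by Lemma \ref{lem:global}(a).

\begin{proposition}\label{prop:BV}
Assume {\rm(A1$_0$)}, {\rm(A2)}, {\rm(A3)} and {\rm(G)}. Let $(u,I)$ be a solution pair with $I\in L^\infty$. Then, for some constant $C$, the function $I(t)+Ct$ agrees a.e. with a non-decreasing function. In particular $I\in BV(0,T)$. If $H$ does not depend on $t$ and $\Dp H(I,x,0)\equiv0$, one can take $C=0$.
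\end{proposition}

The last assertion is the pessimization principle. It is proved in \cite[Section 4]{CL} for convex $H$ and multipliers already known to be $BV$. A one-sided bound of the above type holds for the numerical schemes of \cite{GH}.

\begin{proof}
Set $R(I,t,x)=H(I,t,x,0)$ and $b(I,t,x)=\Dp H(I,t,x,0)$.

\step{1}{The sign of $R$ at a zero of $u$.}
Let $s\notin N$, and let $x_s$ be a zero of $u(s,\cdot)$. Since $u\ge0$, we have $(0,0)\in D^-u(s,x_s)$. Hence
\begin{equation}\label{eq:fitness}
R(I(s),s,x_s)\ge0\,.
\end{equation}

\step{2}{An averaged inequality.}
By (A1$_0$), we have $\partial_tu+b\cdot\Dx u\le-R$ almost everywhere. Let $\gamma$ solve $\dot\gamma(r)=b(I(r),r,\gamma(r))$ with $\gamma(s)=x_s\in B_K$. It stays in $B_{K+1}$ during a time $h_0>0$ which does not depend on $s$. For $s<t<\min(s+h_0,T)$, Lemma \ref{lem:transport} gives
\[
0\le u(t,\gamma(t))\le-\int_s^tR(I(r),r,\gamma(r))\,dr\,.
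\]
Put $f_s(\iota)=-R(\iota,s,x_s)$. We use \eqref{eq:fitness}, the Lipschitz continuity of $R$ in $(t,x)$, and that of $\gamma$, to get
\begin{equation}\label{eq:avg}
\int_s^t\big[f_s(I(r))-f_s(I(s))\big]\,dr\ge-C_1(t-s)^2 .
\end{equation}
Here $C_1=0$ if $R$ does not depend on time and $b\equiv0$.

\step{3}{Removing the dependence of $f_s$ on $s$.}
By (A2), $f_s'$ is bounded below by a positive constant on $[-J,J]$, uniformly in $s$. So there is $k>0$ such that $f_s''\le kf_s'$ for all $s$. This means that $f_s(\iota)$ is a concave function of $e^{k\iota}$, whence
\[
f_s(\iota)-f_s(\iota')\le\frac{f_s'(\iota')}{ke^{k\iota'}}\big(e^{k\iota}-e^{k\iota'}\big)\,,\qquad \iota,\iota'\in[-J,J]\,.
\]
The coefficient is bounded below by a positive constant. Therefore \eqref{eq:avg} implies
\[
\int_s^t\big(e^{kI(r)}-e^{kI(s)}\big)\,dr\ge-C_2(t-s)^2\,,
\]
where $C_2$ is a multiple of $C_1$.

\step{4}{Conclusion.}
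The Lipschitz function $W(t)=\int_0^te^{kI(r)}dr+C_2t^2$ thus satisfies $W(t)-W(s)\ge W'(s)(t-s)$ for a.e. $s$ and all $t$ as above. For fixed $t$, the difference quotient $s\mapsto(W(t)-W(s))/(t-s)$ then has a non-negative derivative a.e. on $(t-h_0,t)$, so it is non-decreasing. Hence $W$ is convex, and $e^{kI(t)}+2C_2t$ is non-decreasing outside a null set. Since $|I|\le J$, the claim follows with $C=2C_2e^{kJ}/k$.
\end{proof}

\section{Uniqueness of the solution pair (proof of Theorem \ref{th:main})}

Let $\widetilde H$ be the product of $H$ with a smooth compactly supported function of $(x,p)$ which equals $1$ on $\{|x|\le K+1,\ |p|\le1\}$. We first solve the equation backward in time from zero terminal data.

\begin{lemma}\label{lem:back}
There are $h_0,C>0$ with the following property. If $I$ is measurable with $|I|\le J$, and $0\le t_0<t_1\le T$ with $t_1-t_0\le h_0$, there is a Lipschitz function $\phi$ on $[t_0,t_1]\times\R^d$ such that $\Dx\phi$ is $C$-Lipschitz in $(t,x)$, and
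\begin{equation}\label{eq:back}
\partial_t\phi+\widetilde H(I(t),t,x,\Dx\phi)=0\,,\qquad\phi(t_1,\cdot)=0\,.
\end{equation}
The equation holds classically at every $(t,x)$ such that $t$ is a Lebesgue point of $I$. Moreover $|\phi|+|\Dx\phi|\le C(t_1-t)$.
\end{lemma}

\begin{proof}
We use the method of characteristics. Let $(X,P,S)(t,z)$ solve
\[
\dot X=\Dp\widetilde H\,,\quad\dot P=-\Dx\widetilde H\,,\quad\dot S=P\cdot\Dp\widetilde H-\widetilde H\,,\qquad(X,P,S)(t_1,z)=(z,0,0)\,,
\]
where $\widetilde H$ is evaluated at $(I(t),t,X,P)$. The right-hand sides are measurable in $t$, and bounded in $\mathcal C^1$ with respect to $(X,P)$. So the solution is Lipschitz in $t$ and $\mathcal C^1$ in $z$, and Gronwall's lemma gives $|d_zX-\mathrm{Id}|+|d_zP|\le C(t_1-t)$. For small $h_0$, the map $X(t,\cdot)$ is a diffeomorphism whose inverse is uniformly Lipschitz in $(t,x)$.

Define $\phi$ by $\phi(t,X(t,z))=S(t,z)$. The quantity $d_zS-P\cdot d_zX$ has zero time derivative and vanishes at $t_1$. Hence $\Dx\phi(t,X)=P$, which gives the Lipschitz bound. At a Lebesgue point of $I$, the functions $X$ and $S$ are differentiable in $t$ for all $z$, and $\partial_t\phi=\dot S-P\cdot\dot X=-\widetilde H$. The last estimate follows since $\dot S$ and $\dot P$ are bounded.
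\end{proof}

Let $\delta$ be given by (A1) for $|I|\le J$ and $|x|\le K+1$. We decrease $h_0$ so that
\begin{equation}\label{eq:small}
|\phi|\le\tfrac12\,,\qquad|\Dx\phi|\le\min(\delta,1)\,,\qquad h_0\sup|\Dp\widetilde H|<1\,.
\end{equation}
Then $\phi$ solves the original equation for $|x|\le K+1$. The next statement is the only place where (A1) is used with $p\ne0$.

\begin{proposition}\label{prop:dual}
Let $(u,I)$ be a solution pair satisfying \eqref{eq:K}, and let $\phi$ be given by Lemma \ref{lem:back} for the same $I$. Then
\begin{equation}\label{eq:dual}
\min_{|x|\le K}\big(u(t_0,x)-\phi(t_0,x)\big)=0\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $w=u-\phi$. At time $t_1$ we have $w=u$, so $w$ vanishes somewhere in $\{t_1\}\times B_K$. For $|x|=K$ we have $w\ge\frac12$. By Lemma \ref{lem:comp}(a), the minimum of $w$ over $[t_0,t_1]\times\overline B_K$ is therefore attained at time $t_0$, and it is non-positive.

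Conversely, (A1) and \eqref{eq:small} give, a.e. in $(t_0,t_1)\times B_{K+1}$,
\[
\partial_tw=H(I,t,x,\Dx\phi)-H(I,t,x,\Dx u)\le-\Dp H(I,t,x,\Dx\phi)\cdot\Dx w\,.
\]
Let $\gamma$ be the integral curve of $\Dp H(I,t,x,\Dx\phi)$ with $\gamma(t_0)=x\in\overline B_K$. It stays in $B_{K+1}$ by \eqref{eq:small}. Lemma \ref{lem:transport} yields $w(t_0,x)\ge w(t_1,\gamma(t_1))=u(t_1,\gamma(t_1))\ge0$.
\end{proof}

We now record the argument of \cite[Section 3]{CL} in the form that we need. Let $I_1,I_2\in BV(0,T)$ differ on a set of positive measure, and set
\begin{gather*}
\mu=I_2-I_1\,,\qquad M(t)=\int_0^t\mu(s)\,ds\,,\qquad t_0=\sup\{t:M=0\text{ on }[0,t]\}<T\,,\\
\omega(h)=h+[I_1]_{BV(t_0,t_0+h)}+[I_2]_{BV(t_0,t_0+h)}\,.
\end{gather*}
The variations are taken on open intervals, so that $\omega(h)\to0$ as $h\to0$.

\begin{lemma}\label{lem:ibp}
For every $h\in(0,T-t_0)$ there is $t_1\in(t_0,t_0+h]$ such that, after possibly exchanging $I_1$ and $I_2$, we have $M(t_1)>0$ and
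\begin{equation}\label{eq:ibp}
\left|\int_{t_0}^t\alpha(s)\mu(s)\,ds-\alpha(t-)M(t)\right|\le M(t_1)\,[\alpha]_{BV(t_0,t_1)}
\end{equation}
for all $\alpha\in BV(t_0,t_1)$ and $t\in(t_0,t_1]$.
\end{lemma}

\begin{proof}
Let $t_1$ maximize $|M|$ on $[t_0,t_0+h]$. The maximum is positive by the definition of $t_0$. Since $M(t_0)=0$, the left side of \eqref{eq:ibp} equals $|\int_{(t_0,t)}M\,d\alpha|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:global}(b), it suffices to show that $I_1=I_2$ a.e. Suppose not. Both multipliers are $BV$ by Proposition \ref{prop:BV}, so we can take $t_0$ and $t_1$ as in Lemma \ref{lem:ibp}, with $h\le h_0$ small. The constants below do not depend on $h$.

Let $\phi_j$ solve \eqref{eq:back} with $I=I_j$. By Lemma \ref{lem:global}(b), $u_1(t_0,\cdot)=u_2(t_0,\cdot)$. Hence, by \eqref{eq:dual}, it is impossible that $\phi_1(t_0,\cdot)>\phi_2(t_0,\cdot)$ throughout $\overline B_K$. We show that this is nevertheless the case.

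Put $I_\theta=(1-\theta)I_1+\theta I_2$. In $(t_0,t_1)\times B_{K+1}$, the difference $\psi=\phi_1-\phi_2$ solves
\[
\partial_t\psi+b\cdot\Dx\psi=-\mu(t)\,a(t,x)\,,\qquad\psi(t_1,\cdot)=0\,,
\]
with
\[
b=\int_0^1\Dp H\big(I_1,t,x,\theta\Dx\phi_1+(1-\theta)\Dx\phi_2\big)\,d\theta\,,\qquad
a=-\int_0^1\partial_IH(I_\theta,t,x,\Dx\phi_2)\,d\theta\,.
\]
Fix $x\in\overline B_K$. Let $\gamma$ be the integral curve of $b$ with $\gamma(t_0)=x$, which stays in $B_{K+1}$, and put $\alpha(s)=a(s,\gamma(s))$. Since $|\Dx\phi_2|\le Ch$, condition (A2) gives $\alpha\ge\lambda>0$ for small $h$. Since $\partial_IH$, $\gamma$ and $\Dx\phi_2$ are Lipschitz, we also have $[\alpha]_{BV(t_0,t_1)}\le C\omega(h)$. By Lemma \ref{lem:transport} and \eqref{eq:ibp},
\[
\psi(t_0,x)\ge\int_{t_0}^{t_1}\alpha(s)\mu(s)\,ds\ge\big(\lambda-C\omega(h)\big)M(t_1)\,.
\]
The right side is positive for small $h$, which is the desired contradiction.
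\end{proof}

\section{Additive Hamiltonians (proof of Theorem \ref{th:add})}

The second assertion follows from the first and from Proposition \ref{prop:BV}. For the first, suppose that two solution pairs have different $BV$ multipliers, and take $t_0,t_1$ as in Lemma \ref{lem:ibp}. Again $u_1(t_0,\cdot)=u_2(t_0,\cdot)$. Define
\[
\psi(t,x)=\int_{t_0}^t\big[R(I_1(s),s,x)-R(I_2(s),s,x)\big]\,ds=\int_{t_0}^t\mu(s)\,a(s,x)\,ds\,,
\]
where $a=-\int_0^1\partial_IR(I_\theta(s),s,x)\,d\theta$. For $|x|\le K+1$ we have $a\ge\lambda>0$ and $|\Dx a|\le C$. The variations of $a(\cdot,x)$ and $\Dx a(\cdot,x)$ on $(t_0,t_1)$ are at most $C\omega(h)$. So \eqref{eq:ibp} gives, on $[t_0,t_1]\times\overline B_{K+1}$,
\[
\psi(t_1,x)\ge\big(\lambda-C\omega(h)\big)M(t_1)\,,\qquad|\Dx\psi(t,x)|\le CM(t_1)\,.
\]

The function $\psi$ is differentiable at $(t,x)$ whenever $t$ is a Lebesgue point of $I_1$ and $I_2$. Hence $v=u_2-\psi$ solves
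\[
\partial_tv+H_0(t,x,\Dx v+\Dx\psi)+R(I_1(t),t,x)=0
\]
in the sense of Definition \ref{def}. Its gradient is bounded on $[t_0,t_1]\times\overline B_{K+1}$, uniformly in $h$. Therefore $v+CM(t_1)(t-t_0)$ is a super-solution there for the multiplier $I_1$, and it equals $u_1$ at time $t_0$.

Let $x_*\in B_K$ be a zero of $u_2(t_1,\cdot)$. For small $h$, Lemma \ref{lem:comp}(b) yields
\[
0\le u_1(t_1,x_*)\le-\psi(t_1,x_*)+ChM(t_1)\le\big(-\lambda+C\omega(h)\big)M(t_1)<0\,.
\]
This is absurd. So $I_1=I_2$ a.e., and $u_1=u_2$ by Lemma \ref{lem:global}(b).\qed

\section{Non-uniqueness (proofs of Theorems \ref{th:cex} and \ref{th:Lr})}

Once a multiplier is inserted, the Hamiltonians below have the form $\mathcal H(t,p)+r(t,x)$. Here $\mathcal H$ is smooth, and $r$ is bounded, continuous for $t>0$, and uniformly Lipschitz in $x$. We use the following classical facts \cite{CrL,Barles,Ishii,LP}. For Lipschitz initial data $g$ there is a unique Lipschitz viscosity solution $u$, and $|\Dx u|\le\Lip(g)+T\,\Lip_x(r)$. Comparison holds between Lipschitz sub- and super-solutions. The speed of propagation is bounded by the supremum of $|\Dp\mathcal H|$ over the range of gradients involved.

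Given $\Lambda\ge1$, we fix a smooth function $Q$ on $\R$ such that $Q(q)=q^2$ for small and for large $|q|$, and
\[
Q(q)\ge-|q|\quad\text{for all }q\,,\qquad Q(q)=-|q|\quad\text{for }1\le|q|\le2\Lambda\,.
\]
The next lemma allows the constraint to test a different initial datum at each time.

\begin{lemma}\label{lem:dil}
Let $V(t,x,\eta)$, $\eta\ge0$, be Lipschitz with $1\le\partial_\eta V\le2\Lambda$. Assume that $V(\cdot,\cdot,\eta)$ solves $\partial_tV+F(t,\partial_xV)=0$ for each $\eta$, where $F$ is continuous for $t>0$. For $\eps\ge0$, put
\[
U_\eps(t,x,y)=V\big(t,x,\max(|y|+t,\eps)\big)-\Lambda t\,.
\]
Then $U_\eps$ is a super-solution of $\partial_tU+F(t,\partial_xU)+Q(\partial_yU)+\Lambda=0$, and $U_0$ is a solution.
\end{lemma}

\begin{proof}
Let a $\mathcal C^1$ function $\varphi$ touch $U_\eps$ from below at $(t_0,x_0,y_0)$, and let $q=\partial_y\varphi$ at this point. Since $U_\eps$ is non-decreasing in $|y|$, there is $\sigma=\pm1$ with $\sigma y_0\ge0$ and $\sigma q=|q|$. On the half-line $y=y_0+\sigma(t_0-t)$, $t\le t_0$, the quantity $|y|+t$ is constant. So, for a fixed $\eta$, the function $\varphi(t,x,y_0+\sigma(t_0-t))+\Lambda t$ touches $V(\cdot,\cdot,\eta)$ from below in $\{t\le t_0\}$. Viscosity inequalities remain valid at a terminal time \cite{Barles}. Hence
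\[
\partial_t\varphi-|q|+\Lambda+F(t_0,\partial_x\varphi)\ge0\,,
\]
and we conclude with $Q(q)\ge-|q|$.

If $\varphi$ touches $U_0$ from above, the bounds on $\partial_\eta V$ force $y_0\ne0$ and $1\le\sigma q\le2\Lambda$, where $\sigma$ is the sign of $y_0$. The same argument gives the opposite inequality, and now $Q(q)=-|q|$.
\end{proof}

\subsection{A continuum of smooth multipliers}

The idea is to make the minimum of $u$ at time $t$ more sensitive to the old values of $I$ than to the recent ones. The constraint then becomes a delay equation, whose delay vanishes at $t=1$. We denote the space variable by $(x,y)$, and the gradient variable by $(p,q)$.

\begin{proof}[Proof of Theorem \ref{th:cex}{\rm(i)}]
\step{1}{The multipliers.}
Fix a smooth function $\tau$ on $[0,\infty)$ with $0<\tau(\eta)\le\eta$ for $\eta>0$, and $\tau(\eta)=2-1/\eta$ for $\eta\ge1$. For $\kappa\in\R$ let $I=I_\kappa=M'$, where
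\[
M(t)=0\quad(t\le1)\,,\qquad M(t)=\kappa\,e^{-1/(t-1)}\sin\frac{\pi}{t-1}\quad(t>1)\,.
\]
These functions are smooth. For $t>1$ we have $1/(\tau(t)-1)=1/(t-1)+1$. So, with $A=1+e$,
\begin{equation}\label{eq:delay}
M(t)+(A-1)\,M(\tau(t))=0\qquad\text{for all }t\ge0\,.
\end{equation}

\step{2}{A one-dimensional Hamiltonian.}
Let $F(I,p)=F_0(p)-I\beta(p)$, where $F_0$ and $\beta$ are smooth even functions such that:
\begin{itemize}
\item $F_0(p)=p^2$ for $|p|\le\frac14$ and for $|p|\ge3$, $F_0>0$ for $0<|p|\le1$, and $F_0(p)=(3-|p|)^2-2$ for $1\le|p|\le2$;
\item $1\le\beta\le A$, with $\beta=1$ for $|p|\le\frac14$ and $\beta=A$ for $|p|\ge1$.
\end{itemize}
Thus $F(I,\cdot)$ is convex on $[1,2]$. We have $F_0(1)=2$, $F_0(\frac32)=\frac14$, $F_0(2)=-1$, and $F_0(p)\ge-|p|/2$ on $[-2,2]$. We take $|\kappa|$ so small that $|M|\le\frac12$ and that, for all values of $I_\kappa$,
\begin{equation}\label{eq:F}
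F(I,p)\ge-I\quad\text{for }|p|\le1\,,\qquad F(I,p)\ge-1-AI\quad\text{for }|p|\le2\,.
\end{equation}

For $\tau>0$, put $v_\tau(t,x)=\min(2|x|+t,\ |x|+3\tau-2t)$. Then $v_\tau+AM$ solves
\begin{equation}\label{eq:1d}
\partial_tv+F(I(t),\partial_xv)=0
\end{equation}
for $0<t<\tau$. Indeed, for $x\ne0$ it is a minimum of classical solutions whose slopes lie in an interval of convexity of $F$. At $x=0$ its super-differential is empty, and the super-solution inequality is the second part of \eqref{eq:F}.

\step{3}{Rounding the corners.}
For $I=0$ and $0\le t\le\frac12$, consider
\[
\underline v=\min\Big(v_1,\ \tfrac32|x|+\tfrac{11}8-\tfrac t4\Big)\,,\qquad\overline v=\max\Big(v_1,\tfrac18\Big)\,.
\]
The function $\underline v$ is a sub-solution of \eqref{eq:1d}, for the same reason as above. Near points where $v_1\le\frac18$, we have $\overline v=\max(2|x|+t,\frac18)$. The elements $(a,p)$ of its sub-differential there satisfy $|p|\le2$ and $a\ge|p|/2\ge-F_0(p)$. Hence $\overline v$ is a super-solution.

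At $t=\frac12$, the second function in $\underline v$ is the mean of the two functions defining $v_1$, and $v_1\ge\frac12$. So $\underline v=\overline v=v_1$ at that time. At $t=0$, there is room above the convex corner of $v_1$ and below its concave corners. We can therefore fix a smooth $G_0$ with $\underline v(0,\cdot)\le G_0\le\overline v(0,\cdot)$. Note that $G_0(x)=|x|+3$ for large $|x|$.

\step{4}{The minimum in one dimension.}
For $0<\tau<2$, let $w_\tau$ solve \eqref{eq:1d} with $I=I_\kappa$ and initial data $\tau G_0(x/\tau)$. Since $I_\kappa=0$ on $[0,\tau/2]$, Step \#3 and scaling show that $w_\tau=v_\tau$ at time $\tau/2$. By Step \#2, $w_\tau(\tau,x)=|x|+\tau+AM(\tau)$. Put
\[
m(t)=\tau+(A-1)M(\tau)+M(t)\,.
\]
Then $m(t)$ is a solution of \eqref{eq:1d}, and $|x|+m(t)$ is a super-solution by the first part of \eqref{eq:F}. By comparison,
\begin{equation}\label{eq:min}
\min_xw_\tau(t,x)=w_\tau(t,0)=\tau+(A-1)M(\tau)+M(t)\qquad\text{for }t\ge\tau\,.
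\end{equation}

\step{5}{An example with Lipschitz data.}
Define
\[
G(x,\eta)=\tau(\eta)\,G_0\big(x/\tau(\eta)\big)-\tau(\eta)+\Lambda\eta\quad(\eta>0)\,,\qquad G(x,0)=|x|\,.
\]
The functions $\tau'$ and $G_0(\xi)-\xi G_0'(\xi)$ are bounded, so we can fix $\Lambda$ such that $1\le\partial_\eta G\le2\Lambda$. Let $V(\cdot,\cdot,\eta)$ solve \eqref{eq:1d} with data $G(\cdot,\eta)$. By comparison, $1\le\partial_\eta V\le2\Lambda$, and Lemma \ref{lem:dil} applies. Since $\tau(t)\le t$, we deduce from \eqref{eq:min} and \eqref{eq:delay} that
\[
\min_{x,y}U_0(t,x,y)=U_0(t,0,0)=(A-1)M(\tau(t))+M(t)=0\,.
\]
So all the pairs $(U_0,I_\kappa)$ solve \eqref{eq:HJ} with $H=F(I,p)+Q(q)+\Lambda$ and the same data $G(x,|y|)$. Observe that this Hamiltonian does not depend on the space variable.

\step{6}{An example with smooth data.}
We round the corner at $y=0$, and add a second well which carries the constraint for small times.

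Let $g_2$ be the convolution of $(|x|-\frac14)_++\Lambda(|y|-\frac14)_+$ with a narrow even mollifier. It vanishes near the origin, and $g_2\ge\max(0,|y|-\frac12)$. Let $u_2$ be the solution with Hamiltonian $F(I_\kappa,p)+Q(q)$ and data $g_2$. The functions $M(t)$ and $\pm y-\frac12+t+M(t)$ are classical solutions. Hence $u_2\ge M(t)+(t-\frac12)_+\ge0$. By finite speed of propagation, $u_2(t,0,0)=0$ for $t\le\eps$, with $\eps\in(0,1)$ independent of $\kappa$.

Let $\zeta$ be smooth and positive with $|y|\le\zeta(y)\le\max(|y|,\eps)$. Then $g_1(x,y)=G(x,\zeta(y))$ is smooth. Let $u_1$ be the solution with Hamiltonian $F(I_\kappa,p)+Q(q)+\Lambda$ and data $g_1$. By Lemma \ref{lem:dil}, $U_0\le u_1\le U_\eps$. Hence $u_1\ge0$, and $u_1(t,0,0)=0$ for $t\ge\eps$.

Finally, let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\chi_\ell=\chi(x-\ell)$, set
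\[
H=F(I,p)+Q(q)+\Lambda(1-\chi_\ell)\,,\qquad g=(1-\chi_\ell)\,g_1(x,y)+\chi_\ell\,g_2(x-2\ell,y)\,,
\]
and let $u$ be the solution for $I=I_\kappa$. Both $g_1$ and $g_2$ equal $|x|+\Lambda|y|+O(1)$. So the Lipschitz constants of $g$ and $u$, and the speed of propagation $c$, are bounded independently of $\ell$ and $\kappa$. We have $u=u_1$ for $x\le\ell-cT$, and $u=u_2(t,x-2\ell,y)$ for $x\ge\ell+1+cT$. In the remaining strip, $u\ge\ell-C$.

For large $\ell$, it follows that $\min u(t,\cdot)=0$ for all $t\in[0,T]$ and all small $\kappa$. The data $g$ is smooth and satisfies (G). The Hamiltonian is smooth and super-linear, satisfies (A3) and $\partial_IH=-\beta\le-1$, and equals $p^2+q^2-I+\Lambda(1-\chi_\ell)$ for small $(p,q)$.
\end{proof}

\subsection{Two competing wells}

The remaining examples have two wells, each of which carries the constraint for one of the two multipliers.

Fix two disjoint compact intervals $E_+,E_-\subset(1,2)$, with $E_+$ on the left. Let $\nu$ be smooth on $(0,\infty)$, with $\nu(2t)=4\nu(t)$. On $[1,2]$, we require that $\nu\ge0$ on $E_+$ with integral $8$, that $\nu\le0$ on $E_-$ with integral $-1$, and that $\nu=0$ elsewhere. Let $\rho:(0,\infty)\to[\frac18,8]$ be smooth, with $\rho(2t)=\rho(t)$, $\rho=\frac18$ near $E_+$, and $\rho=8$ near $E_-$. Then $|\nu|\le Ct^2$ and $|\nu'|\le Ct$.

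Since $\int_1^2\nu=7$ and $\int_1^2\rho\nu=-7$, scaling gives $\int_0^1\nu=1$ and $\int_0^1\rho\nu=-1$. As $t$ crosses $E_+$ and then $E_-$, the pair $(\int_0^t\nu,\int_0^t\rho\nu)$ moves along segments from $(1,-1)$ to $(9,0)$, and then to $(8,-8)$. By scaling again,
\begin{equation}\label{eq:zigzag}
\int_0^t\nu\ \ge\ 0\ \ge\ \int_0^t\rho\nu\qquad\text{for all }t>0\,.
\end{equation}

In each example we choose smooth functions $a_1,a_2$ with $a_i'>0$, and multipliers $I_1,I_2$, such that for some $\kappa>0$
\begin{equation}\label{eq:ab}
a_1(I_2)-a_1(I_1)=\kappa\nu\,,\qquad a_2(I_2)-a_2(I_1)=\kappa\rho\nu\qquad\text{on }(0,1)\,.
\end{equation}
Put $f_i(t)=a_i(I_i(t))$ and $m_{ij}(t)=\int_0^t[a_i(I_j)-f_i]\,ds$. Then $m_{11}=m_{22}=0$, and $m_{12},m_{21}\ge0$ by \eqref{eq:zigzag}. Hence
\begin{equation}\label{eq:two}
\min(m_{1j},m_{2j})=0\qquad\text{for }j=1,2\,.
\end{equation}
Let $x_1=0$ and $x_2=4$. Put $a(I,x)=(1-\chi(x-1))\,a_1(I)+\chi(x-1)\,a_2(I)$, so that $a=a_i$ for $|x-x_i|\le1$.

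It is enough to find, for all $i,j$, a solution $u_{ij}$ in $\{|x-x_i|\le1\}$ for the multiplier $I_j$, with two properties:
\begin{itemize}
\item its initial data $g_i$ does not depend on $j$, vanishes at $x_i$, and is positive elsewhere;
\item for small $t$, the minimum of $u_{ij}(t,\cdot)$ equals $m_{ij}(t)$, and is attained at a point which tends to $x_i$ as $t\to0$.
\end{itemize}
Indeed, let $g$ be Lipschitz and coercive, equal to $g_i$ for $|x-x_i|\le1$, and positive elsewhere. Let $u_j$ be the solution with data $g$ and multiplier $I_j$. For small $T$, we have $u_j=u_{ij}$ for $|x-x_i|\le\frac12$, by finite speed of propagation, and $u_j>0$ elsewhere. So $\min u_j(t,\cdot)=0$ by \eqref{eq:two}.

\begin{proof}[Proof of Theorem \ref{th:cex}{\rm(ii)}]
Take $a_1(I)=I$. Take $a_2$ with $a_2'=\frac18$ near $\frac18$, and $a_2'=8$ near $8$. Let $I_1=\rho$ and $I_2=\rho+\kappa\nu$. Then \eqref{eq:ab} holds for small $\kappa$. Extend $f_i$ by $0$ for $t>1$, put $\Lambda=1+\max_i\|f_i\|_\infty$, and let
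\[
H=Q(p)+\Lambda-a(I,x)\,.
\]
Apply Lemma \ref{lem:dil} with $F=-a_i(I_j(t))$ and
\[
V(t,\eta)=\Lambda\eta-\int_0^\eta f_i+\int_0^ta_i(I_j)\,.
\]
It shows that $u_{ij}=V(t,|x-x_i|+t)-\Lambda t$ is a solution for $|x-x_i|\le1$. Its minimum is $m_{ij}(t)$, attained at $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Lr}]
Take
\[
a_1(I)=e^I\,,\qquad a_2(I)=\int_0^{e^I}\rho\,,\qquad I_1=\log t\,,\qquad I_2=\log\big(t+\kappa\nu(t)\big)\,.
\]
For small $\kappa$, the function $\rho$ is constant between $t$ and $t+\kappa\nu(t)$ for each $t\in(0,1)$. So \eqref{eq:ab} holds. Both multipliers are increasing and lie in every $L^r$, $r<\infty$. The functions $f_i$ are Lipschitz, with $f_i(0)=0$ and $f_i'\ge\frac1{16}$.

Let $R(I,x)=\xi(x)-a(I,x)$, where $\xi$ is smooth and bounded, and $\xi=x-x_i$ for $|x-x_i|\le1$. The function $R(I_j(t),x)$ is bounded and continuous up to $t=0$. The function $\Gamma_i(k)=\int_0^{|k|}(f_i(s)-s^2)\,ds$ is strictly convex for $|k|\le\frac1{64}$. With $z=x-x_i$, put
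\[
u_{ij}(t,x)=\max_{|k|\le1/64}\left\{(k-t)z-\Gamma_i(k)-\int_0^t(k-s)^2\,ds\right\}+\int_0^ta_i(I_j)\,ds\,.
\]
For each fixed $k$, the right side is a classical solution of $\partial_tu+|\partial_xu|^2+z-a_i(I_j)=0$. The maximizer is unique, by strict concavity in $k$. So $u_{ij}$ is $\mathcal C^1$, and is itself a classical solution. Its initial data vanishes at $z=0$, and is positive elsewhere because $\Gamma_i(k)=O(k^2)$.

For $t\le\frac1{64}$, the choice $k=t$ gives $u_{ij}\ge m_{ij}(t)$. At $z=f_i(t)$, the derivative of the bracket vanishes at $k=t$, so that equality holds there.
\end{proof}

\appendix

\section{The equation with a given multiplier}

In this section $I$ is measurable with $|I|\le J$. Sub- and super-solutions are understood as in Definition \ref{def}, and $B$ is an open ball.

\begin{lemma}\label{lem:comp}
Let $v$ be a sub-solution and $w$ a super-solution in $(t_0,t_1)\times B$, both Lipschitz up to the boundary.
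\begin{itemize}
\item[\rm(a)] The maximum of $v-w$ is attained at a point where $t=t_0$ or $x\in\partial B$.
\item[\rm(b)] There is $c$, depending only on $H$, $J$, $B$ and the Lipschitz constants in $x$, such that
\[
(v-w)(t_1,x)\le\max_{|y-x|\le c(t_1-t_0)}(v-w)(t_0,y)
\]
whenever the latter ball is contained in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements are classical when $I$ is continuous and $N$ is empty \cite{CrL,Barles}. We reduce to that case. Let $I_n\to I$ in $L^1$, with $I_n$ continuous and $|I_n|\le J$. Put $e_n(t)=C\int_{t_0}^t|I-I_n|$, where $C$ bounds $|\partial_IH|$ on the relevant compact set. Then $v_n=v-e_n$ satisfies the sub-solution inequality for $I_n$ at all times outside a null set $N_n$.

This null set can be removed. Let $\varphi\in\mathcal C^1$, and let $v_n-\varphi$ have a strict local maximum at $(t_*,x_*)$. For small $r$, the function $m(t)=\max_{|x-x_*|\le r}(v_n-\varphi)(t,x)$ is Lipschitz and has a strict local maximum at $t_*$. So there are times $t_k\uparrow t_*$ outside $N_n$ with $m'(t_k)>0$. The corresponding maximum points $x_k$ tend to $x_*$. At $(t_k,x_k)$ we have $(\partial_t\varphi+m',\Dx\varphi)\in D^+v_n$, and hence
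\[
\partial_t\varphi+H(I_n(t_k),t_k,x_k,\Dx\varphi)\le0\,.
\]
This inequality passes to the limit $k\to\infty$.

In the same way, $w+e_n$ is a super-solution in the usual sense for $I_n$. We apply the classical results and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $b(t,x)$ and $f(t,x)$ be bounded, measurable in $t$, and uniformly Lipschitz in $x$. Let $w$ be Lipschitz, with $\partial_tw+b\cdot\Dx w\le f$ a.e. in $(t_0,t_1)\times B$. Then every integral curve $\gamma:[t_0,t_1]\to B$ of $b$ satisfies
\[
w(t_1,\gamma(t_1))-w(t_0,\gamma(t_0))\le\int_{t_0}^{t_1}f(t,\gamma(t))\,dt\,.
\]
\end{lemma}

\begin{proof}
Let $\gamma_z$ be the integral curve starting from $z$, for $z$ near $\gamma(t_0)$. The map $(t,z)\mapsto(t,\gamma_z(t))$ is bi-Lipschitz, so it preserves null sets. Thus, for a.e. $z$ and a.e. $t$, the function $w$ is differentiable at $(t,\gamma_z(t))$ and satisfies the inequality there. The chain rule gives the result for such $z$, and both sides are continuous in $z$.
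\end{proof}

\begin{lemma}\label{lem:global}
Assume {\rm(A3)} and {\rm(G)}. Consider non-negative locally Lipschitz solutions on $[0,t_1]\times\R^d$, with multiplier $I$ and initial data $g$.
\begin{itemize}
\item[\rm(a)] Every such solution tends to $+\infty$ as $|x|\to\infty$, uniformly in $t$.
\item[\rm(b)] There is at most one such solution.
\end{itemize}
\end{lemma}

\begin{proof}
Write $C=C_J$.

(a) Let $k>0$. If $|x_0|$ is large, then $g\ge k$ on the ball of center $x_0$ and radius $k$. By (A3), $k-|x-x_0|-Ct$ is a sub-solution. It lies below $u$ at $t=0$ and on the boundary of this ball. Lemma \ref{lem:comp}(a) gives $u(t,x_0)\ge k-Ct$.

(b) Let $u_1,u_2$ be two solutions. We omit the arguments $(I,t,x)$ of $H$. By (A3), the function $\lambda\mapsto(H(\lambda p)-C)/\lambda$ is non-decreasing for $\lambda>0$. Hence
\begin{equation}\label{eq:star}
H(\lambda p)-C\le\lambda\,(H(p)-C)\qquad\text{for }0<\lambda\le1\,.
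\end{equation}
Put $v_k=k\tanh\big((u_1+Ct)/k\big)-Ct$. Every element of $D^+v_k$ has the form $(\lambda(a+C)-C,\lambda p)$, with $0<\lambda\le1$ and $(a,p)\in D^+u_1$. By \eqref{eq:star}, for $t\notin N$,
\[
\lambda(a+C)-C+H(\lambda p)\le\lambda\,(a+H(p))\le0\,.
\]
So $v_k$ is a sub-solution, with $v_k\le k$ and $v_k(0,\cdot)\le g$. By (a), we have $u_2\ge k$ for large $|x|$. Lemma \ref{lem:comp}(a) on large balls gives $v_k\le u_2$. Letting $k\to\infty$, we get $u_1\le u_2$, and we conclude by symmetry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barles} G. Barles, \emph{Solutions de viscosit\'e des \'equations de Hamilton-Jacobi}, Math\'ematiques \& Applications 17, Springer, 1994.

\bibitem{BMP} G. Barles, S. Mirrahimi and B. Perthame, Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result, \emph{Methods Appl. Anal.} 16 (2009), 321--340.

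\bibitem{BJ} E. N. Barron and R. Jensen, Semicontinuous viscosity solutions for Hamilton-Jacobi equations with convex Hamiltonians, \emph{Comm. Partial Differential Equations} 15 (1990), 1713--1742.

\bibitem{CL} V. Calvez and K.-Y. Lam, Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation, \emph{Calc. Var. Partial Differential Equations} 59 (2020), 163. Numbering as in arXiv:1809.05317.

\bibitem{CrL} M. G. Crandall and P.-L. Lions, Viscosity solutions of Hamilton-Jacobi equations, \emph{Trans. Amer. Math. Soc.} 277 (1983), 1--42.

\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler and B. Perthame, The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach, \emph{Theor. Popul. Biol.} 67 (2005), 257--271.

\bibitem{Fathi} A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes.

\bibitem{GH} B. Gaudeul and H. Hivert, Numerical approximation of a class of constrained Hamilton-Jacobi equations, arXiv:2403.12557.

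\bibitem{Ishii} H. Ishii, Hamilton-Jacobi equations with discontinuous Hamiltonians on arbitrary open sets, \emph{Bull. Fac. Sci. Engrg. Chuo Univ.} 28 (1985), 33--77.

\bibitem{Kim1} Y. Kim, Well-posedness for constrained Hamilton-Jacobi equations, arXiv:1804.04315.

\bibitem{Kim2} Y. Kim, On the uniqueness of solutions to one-dimensional constrained Hamilton-Jacobi equations, \emph{Minimax Theory Appl.} 6 (2021), 145--154.

\bibitem{LLP} K.-Y. Lam, Y. Lou and B. Perthame, A Hamilton-Jacobi approach to evolution of dispersal, arXiv:2205.05534.

\bibitem{LP} P.-L. Lions and B. Perthame, Remarks on Hamilton-Jacobi equations with measurable time-dependent Hamiltonians, \emph{Nonlinear Anal.} 11 (1987), 613--621.

\bibitem{MR} S. Mirrahimi and J.-M. Roquejoffre, A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach, \emph{J. Differential Equations} 260 (2016), 4717--4738.

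\bibitem{PB} B. Perthame and G. Barles, Dirac concentrations in Lotka-Volterra parabolic PDEs, \emph{Indiana Univ. Math. J.} 57 (2008), 3275--3301.

\end{thebibliography}

\end{document}
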